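\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title[A short proof of the corrected diffusion approximation]
{A short proof of the corrected diffusion approximation for random walks
conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a centred random walk with finite third moment which starts at
$x\ge0$ and is killed on leaving the positive half-line. Denisov, Tarasov and
Wachtel have approximated its distribution by that of the killed Brownian
motion plus an overshoot correction, with an error bound which is cubic in the
Lyapunov ratio. We give a short proof of their theorem whose only
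non-elementary ingredient is the classical Berry--Esseen inequality. The proof
yields a bound which is linear in the Lyapunov ratio, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,X_2,\ldots$ be i.i.d.\ random variables with $\E X_1=0$,
$\E X_1^2=\sigma^2>0$ and $\E|X_1|^3<\infty$. Write $S_0=0$ and
$S_n=X_1+\ldots+X_n$ for their partial sums, and
$$
\beta:=\frac{\E|X_1|^3}{\sigma^3}\ge1
$$
for the Lyapunov ratio. When started at $x\ge0$, the walk leaves the positive
half-line at the almost surely finite time
$$
\tau_x:=\inf\{n\ge1:x+S_n\le0\}.
$$
This note is concerned with the Gaussian approximation of
$\pr(x+S_n\ge y,\tau_x>n)$.

In the absence of killing, the accuracy of such an approximation is given by
the Berry--Esseen inequality. If $\Phi$ is the standard normal distribution
function then
\begin{equation}\label{eq:classical}
\sup_{z\in\R}\left|\pr(S_n\le z)-\Phi\Big(\frac{z}{\sigma\sqrt n}\Big)\right|
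\le\frac{\beta}{2\sqrt n},\qquad n\ge1;
\end{equation}
see Tyurin~\cite{Tyurin}, where the constant is $0.4785$. Bounds of order
$n^{-1/2}$ for boundary crossing probabilities go back to
Nagaev~\cite{Nagaev}, and Sakhanenko~\cite{Sakhanenko} obtained them with
linear dependence on $\beta$. For small $x$, however, $\pr(\tau_x>n)$ is itself
of order $n^{-1/2}$, and one has to take the overshoot $|x+S_{\tau_x}|$ into
account. For $x,y\ge0$ and $n\ge1$ put
\begin{align*}
\Delta_n(x,y):=\pr(x+S_n\ge y,\tau_x>n)
&-\left[\Phi\Big(\frac{y+x}{\sigma\sqrt n}\Big)
       -\Phi\Big(\frac{y-x}{\sigma\sqrt n}\Big)\right]\\
&-\frac{2}{\sqrt{2\pi\sigma^2n}}\,e^{-\frac{y^2}{2\sigma^2n}}\,
   \E|x+S_{\tau_x}|.
\end{align*}
The term in square brackets is the corresponding probability for Brownian
motion. Denisov, Tarasov and Wachtel~\cite[Theorem~1]{DTW26}, extending their
work~\cite{DTW24} on the case $x=0$, proved the following estimate with
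$\beta^3$ in place of $\beta$, and conjectured that the first power suffices.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that, for all $x,y\ge0$ and $n\ge1$,
\begin{equation}\label{eq:main}
|\Delta_n(x,y)|\le A\,\frac{\beta\,\E|S_{\tau_x}|}{\sqrt n\,(x+\sigma\sqrt n)}.
\end{equation}
\end{theorem}

Since $\beta\ge1$, this contains the theorem of \cite{DTW26}. (There the proof
is given for $\sigma=1$ and the last factor of the denominator is printed as
$x+\sqrt n$. For general $\sigma$ it has to be read as in \eqref{eq:main}, see
Section~\ref{sec:sharp}.) It also improves on \cite[Section~4]{DTW26}, where
the power is lowered to two for lattice increments and for increments with a
bounded density. The rate of convergence to the Rayleigh law obtained in
\cite{DTW24,DTW26} improves in the same way.

\begin{corollary}\label{cor}
There is an absolute constant $A'$ such that, for all $x,y\ge0$ and $n\ge1$,
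each of the quantities
$$
\left|\pr(x+S_n\ge y\mid\tau_x>n)-e^{-\frac{y^2}{2\sigma^2n}}\right|
\quad\text{and}\quad
\left|\frac{\pr(\tau_x>n)}{\sqrt{2/(\pi\sigma^2n)}\;\E|S_{\tau_x}|}-1\right|
$$
is at most $A'\big(\frac{\beta}{\sqrt n}+\frac{x^2}{\sigma^2n}\big)$.
\end{corollary}

Among related results we mention the corrected approximation of Siegmund and
Yuh~\cite{SY} for $x$ of order $\sqrt n$, the heat kernel approximation of
Grama and Xiao~\cite{GX}, and Tarasov's expansions~\cite{Tarasov} for
integer-valued walks. Green and Sawhney~\cite[Appendix~B]{GS} have shortened
the argument of \cite{DTW24} for one particular discrete walk.

The proofs in \cite{DTW24,DTW26} rest on a reflection identity, which is
\eqref{eq:reflection} below. Its terms are expanded there to the full
precision of the theorem. This requires a smoothing variable, Fourier
estimates for the smoothed walk, local bounds for the killed walk, ladder
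height theory and a series of bounds on truncated moments. We need none of
these, because we use the identity only to get the crude error bound
$O(\beta/\sqrt n)$, uniformly in the starting point. We apply this bound on the
time interval $[n/2,n]$. It is then multiplied by $\pr(\tau_x>n/2)$ and so
acquires the right order. What remains is the expectation of a smooth function
of the walk at time $n/2$, and this is computed by Taylor's formula.

The last step is Lindeberg's replacement method~\cite{Lindeberg}, run up to a
stopping time. Expansions of a solution of the heat equation along a stopped
process, with the overshoot as the first correction, were used by
Keener~\cite{Keener} and by Gobet and Menozzi~\cite{GM}. The splitting at time
$n/2$ and the quantity $\E[\tau_x\wedge n]$ also appear in \cite{DTW26}.

\section{Preliminary estimates}
Both sides of \eqref{eq:main} are invariant under a change of scale, so from
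now on $\sigma=1$. The letter $C$ stands for absolute constants, and the
constants in $O(\cdot)$ are absolute as well. We abbreviate
$$
Z_k:=x+S_k,\qquad \tau:=\tau_x,\qquad R:=-Z_\tau\ge0,\qquad
V:=\E|S_\tau|=x+\E R.
$$
If $B_t$ is a standard Brownian motion then, by \eqref{eq:classical},
\begin{equation}\label{eq:interval}
|\pr(S_j\in I)-\pr(B_j\in I)|\le\frac{\beta}{\sqrt j}
\quad\text{for every interval $I$ and all $j\ge1$}.
\end{equation}
For $r>0$ we set
$$
h(r,0):=1,\qquad h(r,j):=\min\{1,r/\sqrt j\},\quad j\ge1.
$$

The first lemma uses the device behind the L\'evy--Ottaviani inequality. A walk
which is close to zero at time $k$ has a definite chance to be close to zero at
time $n$, and the latter event is unlikely.

\begin{lemma}\label{lem:compare}
Let $r\ge\beta$ and $n\ge1$. Let $A_0,\ldots,A_n$ be events such that $A_k$ is
determined by $X_1,\ldots,X_k$ and $|Z_k|\le r$ on $A_k$. If no more than
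$\ell$ of these events can occur together then
$$
\sum_{k=0}^n h(r,n-k)\pr(A_k)\le\frac{14\,\ell r}{\sqrt n}.
$$
\end{lemma}
\begin{proof}
We have $\pr(|S_j|\le6r)\ge h(r,j)/2$ for all $j\ge0$. For $j\le18r^2$ this is
Chebyshev's inequality. For $j>18r^2$ the density of $B_j$ is at least
$e^{-1}/\sqrt{2\pi j}$ on $[-6r,6r]$, and \eqref{eq:interval} gives
$$
\pr(|S_j|\le6r)\ge\frac{12r}{e\sqrt{2\pi j}}-\frac{\beta}{\sqrt j}
\ge\frac{r}{2\sqrt j}.
$$
Each of the events $A_k\cap\{|S_n-S_k|\le6r\}$ implies $|Z_n|\le7r$, and at
most $\ell$ of them occur together. By independence and \eqref{eq:interval},
\[
\frac12\sum_{k=0}^n h(r,n-k)\pr(A_k)\le\ell\,\pr(|Z_n|\le7r)
\le\ell\left(\frac{14r}{\sqrt{2\pi n}}+\frac{\beta}{\sqrt n}\right)
\le\frac{7\ell r}{\sqrt n}.\qedhere
\]
\end{proof}

The next lemma is all that we need to know about the joint law of $\tau$ and
$R$. Its second claim is due to Mogulskii~\cite{Mogulskii}; here it comes as a
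by-product.

\begin{lemma}\label{lem:overshoot}
For all $x\ge0$ and $n\ge1$,
\begin{equation}\label{eq:joint}
\E[h(\beta\vee R,n-\tau);\tau\le n]\le\frac{C\beta}{\sqrt n}.
\end{equation}
Moreover, for all $x\ge0$,
\begin{equation}\label{eq:mean}
\E R\le C\beta.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:compare} with $A_k=\{\tau=k,R\le\beta\}$, $r=\beta$ and $\ell=1$
shows that the event $\{R\le\beta\}$ contributes at most $14\beta/\sqrt n$ to
\eqref{eq:joint}.

To treat larger overshoots we first show that
\begin{equation}\label{eq:green}
\sum_{k=0}^{n-1}h(r,n-1-k)\pr(Z_k\le r,\tau>k)\le\frac{Cr^3}{\sqrt n},
\qquad r\ge\beta.
\end{equation}
Take $\ell=\lceil16r^2\rceil\le17r^2$. By \eqref{eq:interval},
$$
\pr(-10r\le S_\ell\le-r)\ge\Phi(-1/4)-\Phi(-2)-\frac14\ge\frac18.
$$
Let $A_j=\emptyset$ for $j<\ell$ and, for $0\le k\le n-1$, let
$$
A_{k+\ell}=\{Z_k\le r,\ \tau>k,\ -10r\le S_{k+\ell}-S_k\le-r\}.
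$$
Then $\pr(A_{k+\ell})\ge\frac18\pr(Z_k\le r,\tau>k)$. On $A_{k+\ell}$ we have
$-10r\le Z_{k+\ell}\le0$, and hence $k<\tau\le k+\ell$. Therefore at most
$\ell$ of these events occur together. Lemma~\ref{lem:compare}, with $10r$ and
$n-1+\ell$ in place of $r$ and $n$, now gives \eqref{eq:green}, because
$h(r,\cdot)\le h(10r,\cdot)$.

On the event $\{\tau=k+1,R>\beta\}$ we have $|X_{k+1}|=Z_k+R$, so that
$|X_{k+1}|\ge Z_k$ and $|X_{k+1}|\ge R>\beta$. As $X_{k+1}$ is independent of
$X_1,\ldots,X_k$, it follows from \eqref{eq:green} that
\begin{align*}
&\E[h(R,n-\tau);\tau\le n,R>\beta]\\
&\qquad\le\int_{(\beta,\infty)}\pr(|X_1|\in dr)
   \sum_{k=0}^{n-1}h(r,n-1-k)\pr(Z_k\le r,\tau>k)
\le\frac{C\,\E|X_1|^3}{\sqrt n}.
\end{align*}
This proves \eqref{eq:joint}. Finally,
$\sqrt n\,h(\beta\vee R,n-\tau)\ind\{\tau\le n\}\to\beta\vee R$ almost surely
as $n\to\infty$, and \eqref{eq:mean} follows by Fatou's lemma.
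\end{proof}

Fix $y\ge0$. Consider the odd function $f(z):=\ind\{z\ge y\}-\ind\{z\le-y\}$
and the solution
$$
u(t,z):=\E f(z+B_t)
=\Phi\Big(\frac{y+z}{\sqrt t}\Big)-\Phi\Big(\frac{y-z}{\sqrt t}\Big),
\qquad t>0,\ z\in\R,
$$
of the heat equation $\partial_tu=\frac12\partial_z^2u$. It is odd in $z$.
Since $|\Phi'|$ and $|\Phi'''|$ do not exceed $1/\sqrt{2\pi}$,
\begin{equation}\label{eq:derivatives}
|\partial_zu(t,z)|\le t^{-1/2},\qquad|\partial_z^3u(t,z)|\le t^{-3/2}.
\end{equation}

We can now prove the crude bound. Estimates of this type are classical, see
\cite{Nagaev,Sakhanenko}, but we shall not rely on them.

\begin{lemma}\label{lem:crude}
For all $x,y\ge0$ and $n\ge1$,
$$
|\pr(x+S_n\ge y,\tau_x>n)-u(n,x)|\le\frac{C\beta}{\sqrt n}.
$$
\end{lemma}
\begin{proof}
Put $v(j,z):=\E f(z+S_j)$. On $\{\tau>n\}$ we have $f(Z_n)=\ind\{Z_n\ge y\}$.
The strong Markov property therefore gives the reflection identity of
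\cite{DTW24,DTW26}:
\begin{equation}\label{eq:reflection}
\pr(Z_n\ge y,\tau>n)=v(n,x)-\E[v(n-\tau,-R);\tau\le n].
\end{equation}
For $j\ge1$ we have $|v(j,z)-u(j,z)|\le\beta/\sqrt j$ by \eqref{eq:classical},
and $|u(j,z)|\le|z|/\sqrt j$ by \eqref{eq:derivatives}. Together with
$|v|\le1$, this implies that $|v(j,z)|\le2h(\beta\vee|z|,j)$ for all $j\ge0$.
Thus the first term on the right of \eqref{eq:reflection} is within
$\beta/\sqrt n$ of $u(n,x)$, and the second is $O(\beta/\sqrt n)$ by
\eqref{eq:joint}.
\end{proof}

The factor $V$ in the theorem comes from the following lemma. It sharpens
\cite[Lemma~7]{DTW26} and is proved by a Wald-type identity.

\begin{lemma}\label{lem:time}
For all $x\ge0$ and $n\ge1$ one has $\E[\tau\wedge n]\le8V(\sqrt n\vee\beta)$.
\end{lemma}
\begin{proof}
For every $k$ the variable $S_{\tau\wedge k}$ has mean zero and is bounded
below by $S_\tau\le0$. Hence $\E|S_{\tau\wedge k}|\le2V$. Put
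$$
t:=\frac{1}{\sqrt n\vee\beta},\qquad
G:=\sum_{k=0}^{n-1}\E[e^{itS_k};\tau>k].
$$
Summing the increments of $e^{itS_k}$ up to time $\tau\wedge n$, we get
$$
\E e^{itS_{\tau\wedge n}}-1=(\E e^{itX_1}-1)\,G.
$$
The left-hand side is at most $2tV$ in modulus, whereas
$|\E e^{itX_1}-1|\ge t^2/2-\beta t^3/6\ge t^2/3$. So $|G|\le6V/t$. On the other
hand,
$$
|G-\E[\tau\wedge n]|\le t\sum_{k=0}^{n-1}\E[|S_k|;\tau>k]\le2tnV\le2V/t.
$$
Adding the two bounds, we obtain $\E[\tau\wedge n]\le8V/t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Set
$$
a(t):=\partial_zu(t,0)=\frac{2}{\sqrt{2\pi t}}\,e^{-y^2/2t},
$$
so that $\Delta_n(x,y)=\pr(Z_n\ge y,\tau>n)-u(n,x)-a(n)\E R$. By
\eqref{eq:derivatives}, the heat equation and the equalities
$u(t,0)=\partial_z^2u(t,0)=0$,
\begin{equation}\label{eq:a}
a(t)\le t^{-1/2},\qquad|a'(t)|\le\tfrac12t^{-3/2},\qquad
|u(t,z)-a(t)z|\le\tfrac16|z|^3t^{-3/2}.
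\end{equation}

Lemma~\ref{lem:crude} and \eqref{eq:mean} give
$|\Delta_n(x,y)|\le C\beta/\sqrt n$. Since $V\ge x$, this proves
\eqref{eq:main} for $x\ge\sqrt n$. To cover $x<\sqrt n$ it suffices to show
that, for all $x\ge0$,
\begin{equation}\label{eq:goal}
|\Delta_n(x,y)|\le\frac{C\beta V}{n}.
\end{equation}
For $n\le\beta^2$ this is immediate. Indeed,
$\pr(\tau>n)\le\E[\tau\wedge n]/n\le8\beta V/n$ by Lemma~\ref{lem:time}, and
$0\le u(n,x)+a(n)\E R\le V/\sqrt n\le\beta V/n$.

Let now $n>\beta^2$, and put
$$
m:=\lfloor n/2\rfloor,\qquad\varepsilon:=\beta n^{-3/2}\,\E[\tau\wedge n].
$$
By Lemma~\ref{lem:time}, $\varepsilon\le8\beta V/n$. We shall show in three
steps that $\Delta_n(x,y)=O(\varepsilon)$.

\smallskip
\emph{Step 1: the second half of the path.}
We use the Markov property at time $m$ and apply Lemma~\ref{lem:crude} to the
remaining $n-m\ge n/2$ steps. The resulting error is at most
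$C\beta n^{-1/2}\pr(\tau>m)$. Since $\pr(\tau>m)\le2\E[\tau\wedge n]/n$,
\begin{equation}\label{eq:step1}
\pr(Z_n\ge y,\tau>n)=\E[u(n-m,Z_m);\tau>m]+O(\varepsilon).
\end{equation}

\emph{Step 2: the first half of the path.}
We have $u(t+1,z)=\E u(t,z+B_1)$, and the first two moments of $X_1$ and $B_1$
coincide. Taylor's formula and \eqref{eq:derivatives} then give
$$
|\E u(t,z+X_1)-u(t+1,z)|\le\frac{\beta+\E|B_1|^3}{6\,t^{3/2}}
\le\frac{\beta}{t^{3/2}}.
$$
Using this with $t=n-k-1\ge n/2$, we obtain
\begin{align*}
&\E u(n-(\tau\wedge m),Z_{\tau\wedge m})-u(n,x)\\
&\qquad=\sum_{k=0}^{m-1}\E[u(n-k-1,Z_{k+1})-u(n-k,Z_k);\tau>k]
=O(\varepsilon).
\end{align*}
As $u$ is odd in $z$ and $Z_\tau=-R$, this means that
\begin{equation}\label{eq:step2}
\E[u(n-m,Z_m);\tau>m]=u(n,x)+\E[u(n-\tau,R);\tau\le m]+O(\varepsilon).
\end{equation}

\emph{Step 3: the overshoot.}
We claim that
\begin{equation}\label{eq:pointwise}
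\big|u(n-\tau,R)\ind\{\tau\le m\}-a(n)R\big|
\le2n^{-3/2}\big(R^3\ind\{\tau\le n\}+R\,(\tau\wedge n)\big).
\end{equation}
If $\tau\le m$, this follows from the last two bounds in \eqref{eq:a}, on
comparing both terms with $a(n-\tau)R$. If $\tau>m$, it follows from the first
bound in \eqref{eq:a}, because then $\tau\wedge n\ge n/2$.

Since $R\le|X_\tau|$,
$$
\E[R^3;\tau\le n]\le\sum_{k=0}^{n-1}\E[|X_{k+1}|^3;\tau>k]
=\beta\,\E[\tau\wedge n].
$$
Further, \eqref{eq:mean} holds for every starting point. So, by the Markov
property at time $k$,
$$
\E[R\,(\tau\wedge n)]=\sum_{k=0}^{n-1}\E[R;\tau>k]\le C\beta\,\E[\tau\wedge n].
$$
Taking expectations in \eqref{eq:pointwise}, we arrive at
\begin{equation}\label{eq:step3}
\E[u(n-\tau,R);\tau\le m]=a(n)\E R+O(\varepsilon).
\end{equation}

Together, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} give
$\Delta_n(x,y)=O(\varepsilon)$. This proves \eqref{eq:goal} and
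Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:a}, $|u(n,x)-a(n)x|\le Vx^2n^{-3/2}$. Combined with
\eqref{eq:goal} and $V=x+\E R$, this yields
$$
\pr(Z_n\ge y,\tau>n)=\sqrt{\frac{2}{\pi n}}\,V\big(e^{-y^2/2n}+\theta(y)\big),
\qquad|\theta(y)|\le\delta:=C\Big(\frac{\beta}{\sqrt n}+\frac{x^2}{n}\Big).
$$
The case $y=0$ is the second claim. If $\delta\le1/2$, dividing by this case
gives the first claim with the bound $4\delta$. If $\delta>1/2$, that bound is
trivial.
\end{proof}

\section{Sharpness of Theorem~\ref{thm:main}}\label{sec:sharp}
The factor $\beta$ in \eqref{eq:main} has the optimal order. Suppose that the
theorem holds with $g(\beta)$ in its place. Take $\sigma=1$ and $y=x$, and let
$x\to\infty$ with $n$ fixed. In view of \eqref{eq:mean}, the limiting
inequality is
$$
|\pr(S_n\ge0)-1/2|\le Ag(\beta)/\sqrt n.
$$
For $b>1$, let $X_1$ take each of the values $\pm b$ with probability
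$1/(2b^2)$, and the value $0$ otherwise. Then $\beta=b$. By symmetry and the
local limit theorem, the left-hand side equals
$\frac12\pr(S_n=0)\sim b/(2\sqrt{2\pi n})$ as $n\to\infty$. Hence
$g(b)\ge b/(2A\sqrt{2\pi})$.

It remains to comment on the factor $x+\sigma\sqrt n$. For $\sigma\ge1$,
Theorem~\ref{thm:main} implies the inequality with $x+\sqrt n$ exactly as it is
printed in \cite{DTW26}. That form cannot hold for all $\sigma<1$ with an
absolute constant. For the walk with steps $\pm\sigma$ one has
$\Delta_1(0,0)=\frac12-\frac{1}{\sqrt{2\pi}}\ne0$ for every $\sigma$, while
$\beta=1$ and $\E|S_{\tau_0}|=\sigma/2\to0$ as $\sigma\to0$.

\end{document}
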